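\documentclass[10pt,a4paper]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm,array}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\nm}[1]{\ensuremath{\mathtt{#1}}}
\newcommand{\dg}{^\circ}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}

\title{Is there a three-dimensional Sierpi\'nski curve?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Sierpi\'nski curve is used to traverse triangular meshes because it combines three properties. It is self-similar, so that its tiles never degenerate. It is face-continuous: every section of the curve has a connected interior. And it is palindromic: adjacent tiles visit their common boundary in opposite orders, so that data can be passed between them on stacks. For tetrahedra, no curve was known that has even the first two of these properties.

In this work we construct a tetrahedral curve that has all three. It is based on a dissection of one of Sommerville's tetrahedra into 400 smaller copies of itself, of two different sizes, and on one facet it reproduces the two-dimensional Sierpi\'nski curve. Any mesh made of its tiles can be processed with a number of stacks that does not depend on the depth of refinement. We also study dissections into copies of a single size. We prove that none of the tetrahedra known to have such dissections admits a self-similar face-continuous curve with congruent tiles that meet face-to-face. For all but one of these tetrahedra, the face-to-face condition can be dropped.
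\end{abstract}

\section{Introduction}\label{sec:introduction}

A space-filling curve maps the unit interval continuously onto a region of two or more dimensions. Peano's original example~\cite{Peano} fills a square. The curve of Sierpi\'nski~\cite{Sierpinski}, in the form given to it by P\'olya~\cite{Polya}, fills an isosceles right triangle, going from one end of the hypotenuse to the other. The altitude cuts the triangle into two smaller copies of itself, and the curve fills these one after the other, each in the same manner.

If we stop this recursion at different depths in different places, we obtain an adaptive triangular mesh, together with an order on its elements. Such meshes are attractive for scientific computing~\cite{Bader,BaderZenger}. All elements have the same shape. Consecutive elements are adjacent along a line segment, so cutting the sequence into pieces divides the mesh into well-connected parts. Moreover, the curve passes any boundary between tiles once in each direction. Values that are computed on one side can therefore be pushed on a stack, and they will be on top when they are needed on the other side.

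It is natural to want the same for tetrahedra, but so far, each proposal has given up either the shape of the tiles or their adjacency. Bader~\cite{Bader} discusses curves based on bisection. He obtains a face-continuous curve whose tetrahedra degenerate, and shows that a standard bisection hierarchy of well-shaped tetrahedra cannot be traversed face-continuously. The tetrahedral Morton order of Burstedde and Holke~\cite{BursteddeHolke} has well-shaped tiles, but it is discontinuous; at refinement depth $L$, its sections have at most $2L+1$ face-connected components~\cite{BHI}. The closest result appears to be Haverkort's Maehara-reflected traversal~\cite{sixteen}. It is self-similar, and in three dimensions its sections have a bounded number of components, but it is still discontinuous. Haverkort also found a self-similar face-continuous curve for a triangular prism~\cite{hilbert}.

Negative results on related questions give reason to doubt that all three properties can be combined. No acute triangle has a face-continuous curve based on dissections into congruent smaller copies~\cite{triangles}, and none of the 10\,694\,807 self-similar curves that fill a cube octant by octant is palindromic~\cite{hilbert}.

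\paragraph{Contents of this article}
We show that the three properties can be combined on a tetrahedron after all. We obtain the following results:
\begin{itemize}
\item the tetrahedron $T=\{(x,y,z) : x\geq y\geq z\geq 0,\ x+y\leq 1\}$ is filled by a self-similar, face-continuous, palindromic curve, which visits the facet $z=0$ in the order of the Sierpi\'nski curve (Theorem~\ref{thm:main});
\item a constant number of stacks suffices to pass data between adjacent elements in any mesh that consists of tiles of this curve (Corollary~\ref{cor:stacks});
\item the two tile sizes in this construction cannot be replaced by face-to-face subdivisions into tiles of one size, neither for $T$ nor for any other tetrahedron that is known to be divisible into congruent smaller copies of itself (Theorem~\ref{thm:negative}).
\end{itemize}

We use several ideas from earlier work. Like Haverkort~\cite{hilbert}, we analyse and assemble curves by means of their \emph{gates}, the points where they enter and leave a tile. Our treatment of corners in Section~\ref{sec:onesize} is a three-dimensional version of an argument by Gottschau, Haverkort and Matzke~\cite{triangles}. Obtaining palindromy by giving adjacent tiles mirrored and reversed traversals is a known device~\cite{Bader,sixteen}, and so is building a Hamiltonian path by merging cycles. The new ingredient is the way in which tiles of two sizes are combined. A large tile next to several small ones lets the curve out of corners where it would otherwise be trapped. Tiles of different sizes are not mirror images, but we let them meet only on facets that are visited in Sierpi\'nski order, and that order is the same at both scales.

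Sections \ref{sec:definitions} and~\ref{sec:properties} define the curves and the properties we are interested in. In Section~\ref{sec:naming} we give names to the tetrahedra from which our curve is built. The curve is constructed in Section~\ref{sec:construction}, and its properties are proven in Section~\ref{sec:verification}. Section~\ref{sec:onesize} treats tiles of one size, and Section~\ref{sec:outlook} discusses what remains open. The complete order of the 400 tiles is listed in Appendix~\ref{apx:order}.

\section{Defining self-similar curves on tetrahedra}\label{sec:definitions}

A \emph{gentiling} of a tetrahedron $U$ is a dissection of $U$ into tetrahedra $U_1,\dots,U_r$, with $r\geq2$, that are all similar to $U$. It is a \emph{reptiling} if $U_1,\dots,U_r$ are congruent to each other. Mirror images are allowed.

Divide $[0,1]$ into consecutive intervals $I_1,\dots,I_r$ whose lengths are proportional to the volumes of $U_1,\dots,U_r$. For each $i$, choose a similarity $\sigma_i$ that maps $U$ onto $U_i$, and an affine bijection $\chi_i:I_i\to[0,1]$, either increasing or decreasing. A continuous map $\tau:[0,1]\to U$ is a \emph{self-similar curve} based on the gentiling if
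\begin{equation}\label{eq:selfsimilar}
\tau(t)=\sigma_i(\tau(\chi_i(t)))\qquad\text{for all $i$ and all $t\in I_i$.}
\end{equation}
We call $U$ the tile of level 0, and $U_1,\dots,U_r$ the tiles of level 1. By iterating~\eqref{eq:selfsimilar} we obtain an ordered sequence of $r^\ell$ \emph{tiles of level $\ell$}, each with its own interval. The tiles shrink to points as $\ell$ grows, so $\tau$ maps each of these intervals onto its tile. The images of the first and the last point of the interval are the tile's \emph{entrance gate} and \emph{exit gate}.

To construct a self-similar curve, it suffices to make the gates match. Fix two points $g_0,g_1\in U$. Suppose that, whenever we insert a curve from $g_0$ to $g_1$ in the right-hand side of~\eqref{eq:selfsimilar}, the first piece starts at $g_0$, each further piece starts where the previous piece ends, and the last piece ends at $g_1$. Then the right-hand side is a contraction on the space of curves from $g_0$ to $g_1$ in $U$, with the supremum metric, and its fixed point is a self-similar curve.

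\section{Properties of the Sierpi\'nski curve}\label{sec:properties}

Besides self-similarity, we require two properties of a three-dimensional Sierpi\'nski curve. We say two tetrahedra are \emph{adjacent} if their intersection is two-dimensional.

\paragraph{Face-continuity.}
A curve $\tau$ is \emph{face-continuous} if the interior of $\tau([a,b])$ is connected for all $0\leq a<b\leq1$~\cite{triangles,hilbert}.

\begin{lemma}\label{lem:facecontinuity}
A self-similar curve is face-continuous if and only if, on each level, consecutive tiles are adjacent.
\end{lemma}
\begin{proof}
If two consecutive tiles are not adjacent, then the interior of their union is disconnected. For the converse, consider the tiles of level $\ell$ whose intervals lie in $[a,b]$. Let $W_\ell$ be the union of their interiors and of the relative interiors of the intersections of consecutive ones. This set is connected and lies in the interior of $\tau([a,b])$. If it is non-empty, it meets $W_{\ell+1}$. Hence $\bigcup_\ell W_\ell$ is a connected subset of the interior of $\tau([a,b])$. It is also dense in $\tau([a,b])$, so that interior is connected.
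\end{proof}

\paragraph{Palindromy.}
The facets of the tiles span countably many planes. We call a point \emph{generic} if it lies on exactly one of them; almost all points of each facet are generic. Let $q$ be a generic point on the boundary of a tile $X$. Any tile within $X$ that contains $q$ contains a half-ball around $q$, on the same side of the plane, so there is only one such tile on each level. Hence, within the interval of $X$, there is a unique time $t_X(q)$ at which the curve visits $q$.

A self-similar curve is \emph{palindromic} if, for any two adjacent tiles $X$ and $Y$, of any levels, and for any two generic points $q,q'\in X\cap Y$, we have
\[
t_X(q)<t_X(q')\quad\Longleftrightarrow\quad t_Y(q)>t_Y(q').
\]
This is the condition of Bader and Haverkort~\cite{Bader,hilbert,sixteen}, stated for points rather than subfacets so that it also applies to tiles of different sizes.

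\section{A naming scheme for tetrahedra in cubic grids}\label{sec:naming}

\subsection{Cells and their neighbours}\label{sec:cells}

Let $T$ be the tetrahedron with vertices
\[
v_0=(0,0,0),\qquad v_1=(1,0,0),\qquad v_2=(\tfrac12,\tfrac12,0),\qquad v_3=(\tfrac12,\tfrac12,\tfrac12).
\]
This is one of Sommerville's space-filling tetrahedra~\cite{Sommerville}, and one of the shapes in the bisection scheme of Liu and Joe~\cite{LiuJoe}. Its dihedral angles are $45\dg$ at $v_0v_1$, $60\dg$ at $v_0v_3$ and $v_1v_3$, and $90\dg$ at the three edges that meet in $v_2$. The reflection $\mu(x,y,z)=(1-x,y,z)$ maps $T$ to itself and exchanges $v_0$ and $v_1$.

The \emph{grid of depth $k$} is the tiling of $\Reals^3$ by cubes of width $2^{-k}$ with vertices in $2^{-k}\mathbb{Z}^3$. Take a cube $Q$ of this grid, a square $f$ of $Q$, and an edge $e$ of $f$. The convex hull of $e$, the centre of $f$ and the centre of $Q$ is a \emph{cell of depth $k$}. Each cube consists of 24 cells, and the cells of depth $k$ tile space face-to-face. The tetrahedron $T$ is a cell of depth 0.

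We give each cell $X$ a direction. Let $u_2$ be the unit vector orthogonal to $e$ that points into $f$, let $u_3$ be the unit vector orthogonal to $f$ that points into $Q$, and let $u_1=u_2\times u_3$. The end points of $e$ are then $g$ and $g+2^{-k}u_1$ for some point $g$. We call them the \emph{entrance} and the \emph{exit} of $X$. The map
\[
\gamma_X(x,y,z)=g+2^{-k}(xu_1+yu_2+zu_3)
\]
is an orientation-preserving similarity from $T$ onto $X$. It maps grids to grids and cells to cells, and it preserves their directions.

The facet of $X$ that lies in $f$ is its \emph{base}. It is the only facet that is parallel to a coordinate plane. Among the cells of its own depth, $X$ has four neighbours:
\begin{itemize}
\item $n(X)$, with the same square and cube, and the next edge of the square (the other edge at the exit of~$X$);
\item $p(X)$, with the same square and cube, and the previous edge, so that $n(p(X))=X$;
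\item $s(X)$, with the same edge and cube, but the other square;
\item $b(X)$, with the same edge and square, but the cube on the other side of the base.
\end{itemize}
Each neighbour is the mirror image of $X$ in their common facet. For $n(X)$, $s(X)$ and $b(X)$, the entrance of the neighbour is the exit of $X$, and this point is a vertex of the common facet.

\subsection{Names}\label{sec:names}

The tetrahedron $T$ consists of eight cells of depth 1, which we name $\nm1,\dots,\nm8$ as in Table~\ref{tab:cells}. For any cell $X$ and digit $i$, we write $Xi$ for the image of cell $i$ under $\gamma_X$. Thus the cells of depth $k$ in $T$ are named by the strings of $k$ digits.

\begin{table}[ht]
\centering
\caption{Left: the vertices of the eight cells of depth 1 in $T$, with all coordinates multiplied by four. Right: the neighbours of $Xi$, for any cell $X$.}\label{tab:cells}
\smallskip
\begin{tabular}{|c|cccc|ccc|}
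\hline
$i$ & entrance & exit & square centre & cube centre & $n(Xi)$ & $s(Xi)$ & $b(Xi)$\\
\hline\hline
\nm1 & $(0,0,0)$ & $(2,0,0)$ & $(1,1,0)$ & $(1,1,1)$ & $X\nm2$ & $s(X)\nm8$ & $b(X)\nm8$\\
\nm2 & $(2,0,0)$ & $(2,2,0)$ & $(1,1,0)$ & $(1,1,1)$ & $p(X)\nm7$ & $X\nm3$ & $b(X)\nm7$\\
\nm3 & $(2,2,0)$ & $(2,0,0)$ & $(2,1,1)$ & $(1,1,1)$ & $s(X)\nm6$ & $X\nm2$ & $X\nm6$\\
\nm4 & $(2,2,2)$ & $(2,2,0)$ & $(2,1,1)$ & $(1,1,1)$ & $X\nm3$ & $p(X)\nm5$ & $X\nm5$\\
\nm5 & $(2,2,0)$ & $(2,2,2)$ & $(2,1,1)$ & $(3,1,1)$ & $s(X)\nm4$ & $n(X)\nm4$ & $X\nm4$\\
\nm6 & $(2,0,0)$ & $(2,2,0)$ & $(2,1,1)$ & $(3,1,1)$ & $X\nm5$ & $X\nm7$ & $X\nm3$\\
\nm7 & $(2,2,0)$ & $(2,0,0)$ & $(3,1,0)$ & $(3,1,1)$ & $X\nm8$ & $X\nm6$ & $b(X)\nm2$\\
\nm8 & $(2,0,0)$ & $(4,0,0)$ & $(3,1,0)$ & $(3,1,1)$ & $n(X)\nm1$ & $s(X)\nm1$ & $b(X)\nm1$\\
\hline
\end{tabular}
\end{table}

Since $\gamma_X$ commutes with $n$, $p$, $s$ and $b$, the right half of the table only needs to be verified for $X=T$. This is a direct comparison of coordinates: the maps $\gamma_{n(T)}$, $\gamma_{p(T)}$, $\gamma_{s(T)}$ and $\gamma_{b(T)}$ send $(x,y,z)$ to $(1-y,x,z)$, $(y,1-x,z)$, $(1-x,z,y)$ and $(1-x,y,-z)$, respectively.

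We will use the following facts, which can all be read from the table.
\begin{itemize}
\item[(F1)] The cell $X\nm1$ is obtained by shrinking $X$ towards its entrance, and $X\nm8$ by shrinking $X$ towards its exit.
\item[(F2)] The cube of $X$ has eight subcubes. The cells $X\nm1,\dots,X\nm4$ lie in the subcube at the entrance of $X$, and $X\nm5,\dots,X\nm8$ lie in the subcube at its exit.
\item[(F3)] The base of $X$ is the union of the bases of $X\nm1$, $X\nm2$, $X\nm7$ and $X\nm8$.
\item[(F4)] We have $\mu\circ\gamma_i=\gamma_{9-i}\circ\mu$. Hence $\mu$ maps the cell with name $\omega$ to the cell with name $\overline\omega$, where $\overline\omega$ is obtained by replacing each digit $i$ by $9-i$.
\end{itemize}
We call a string of digits from $\{\nm1,\nm2,\nm7,\nm8\}$ a \emph{base name}. By (F3), a cell in $T$ has a facet on the base of $T$ if and only if it has a base name, and then this facet is its base. From the last column of the table we get:
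\begin{equation}\label{eq:mirror}
b(X\omega)=b(X)\overline\omega\qquad\text{for each base name $\omega$.}
\end{equation}
Two rounds of the Sierpi\'nski construction on the base of $T$, from $v_0$ to $v_1$, produce the bases of \nm1, \nm2, \nm7 and \nm8, in that order, and each is traversed from entrance to exit. Therefore \emph{the Sierpi\'nski order is the lexicographical order of base names}.

\section{A curve with tiles of two sizes}\label{sec:construction}

In this section and the next we prove our main result.

\begin{theorem}\label{thm:main}
There is a self-similar, face-continuous, palindromic curve that fills $T$. It is based on a gentiling with 16 tiles at scale $1/4$ and 384 tiles at scale $1/8$, and it visits the generic points of the base of $T$ in the order of the Sierpi\'nski curve.
\end{theorem}

\subsection{Layouts}\label{sec:layouts}

Let $X$ and $Y$ be cells with disjoint interiors, not necessarily of the same depth. We say $X\to Y$ is a \emph{link} if the exit of $X$ and the entrance of $Y$ are the same point $g$, and $X\cap Y$ contains a triangle with vertex $g$. In particular, $X\to n(X)$, $X\to s(X)$ and $X\to b(X)$ are links. By (F1), a link $X\to Y$ remains a link if we replace $X$ by $X\nm8$, or $Y$ by $Y\nm1$.

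A \emph{layout} is a dissection of $T$ into finitely many cells, arranged into one directed path and any number of directed cycles, such that each cell occurs exactly once, each step is a link, and the path leads from entrance $v_0$ to exit $v_1$. The path and the cycles are its \emph{components}. A layout is \emph{sorted} if all of its cells that have base names lie on the path, in lexicographical order. The simplest sorted layout consists of $T$ alone. Our goal is to find another sorted layout without cycles, and we use two operations to get there.

\paragraph{Refining.}
To \emph{refine} a cell $X$, we replace it, in its component, by the sequence
\[
X\nm1\to X\nm2\to X\nm3\to X\nm6\to X\nm7\to X\nm8,
\]
and we add the cycle $X\nm4\to X\nm5\to X\nm4$, which we call the \emph{remainder} of $X$. By Table~\ref{tab:cells} and (F1), all steps are links. By (F3), a sorted layout stays sorted.

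\paragraph{Splicing.}
Suppose $X_1\to Y_1,\dots,X_m\to Y_m$ are steps in $m$ \emph{different} components, and suppose $X_1\to Y_2,\ \dots,\ X_{m-1}\to Y_m,\ X_m\to Y_1$ are links. To \emph{splice} is to replace the former steps by the latter. This opens the components other than the path and joins all $m$ components into one. If the path is among them, then the others are inserted between two consecutive cells of the path. Again, a sorted layout stays sorted.

We use the four types of splices in Table~\ref{tab:splices}. Each new step is a link, because it goes from a cell to its $s$-neighbour (type A) or to its $n$-neighbour (types B, C and D); see Table~\ref{tab:cells}.

\begin{table}[ht]
\centering
\caption{Four types of splices.}\label{tab:splices}
\smallskip
\begin{tabular}{|llll|}
\hline
splice & applies to & old steps & new steps\\
\hline\hline
A & all four cells $Z$ of an $n$-orbit & $Z\nm4\to Z\nm5$ & $Z\nm4\to p(Z)\nm5$\\
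B$(X,Y)$ & $Y=s(X)$ & $X\nm5\to X\nm4$, $Y\nm5\to Y\nm4$ & $X\nm5\to Y\nm4$, $Y\nm5\to X\nm4$\\
C$(X,Y)$ & $Y=s(X)$ & $X\nm3\to X\nm6$, $Y\nm3\to Y\nm6$ & $X\nm3\to Y\nm6$, $Y\nm3\to X\nm6$\\
D$(X,Y)$ & $Y=n(X)$ & $Y\nm2\to Y\nm3$, $X\nm6\to X\nm7$, & $Y\nm2\to X\nm7$, $X\nm6\to X\nm5$,\\
 & & $Y\nm4\to X\nm5$ & $Y\nm4\to Y\nm3$\\
\hline
\end{tabular}
\end{table}

\subsection{The gentiling}\label{sec:gentiling}

By (F2), the 64 cells of depth 2 in $T$ lie in eight cubes of the grid of depth 2. Four of these cubes contain four cells each:
\[
\nm{11},\dots,\nm{14};\qquad \nm{41},\dots,\nm{44};\qquad \nm{55},\dots,\nm{58};\qquad \nm{85},\dots,\nm{88}.
\]
These sixteen cells will be our large tiles. Each of the other four cubes intersects $T$ in a triangular \emph{prism} of twelve cells. We subdivide these 48 cells once more to obtain the 384 small tiles. Note that no cube of depth 2 contains both a large and a small tile.

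Table~\ref{tab:prisms} describes the prisms. Each consists of two complete $n$-orbits and four further cells. One pair of $s$-neighbours connects the two orbits, and each of the four further cells has its $s$-neighbour in one of the orbits. All entries follow from Table~\ref{tab:cells}, given that on depth 1 we have $n(\nm1)=\nm2$, $n(\nm4)=\nm3$, $n(\nm6)=\nm5$, $n(\nm7)=\nm8$, $s(\nm2)=\nm3$ and $s(\nm6)=\nm7$. For example, $n(\nm{23})=s(\nm2)\nm6=\nm{36}$ and $s(\nm{15})=n(\nm1)\nm4=\nm{24}$.

\begin{table}[ht]
\centering
\caption{The four prisms. Orbits are listed in the order $Z,n(Z),n^2(Z),n^3(Z)$, and $X$--$Y$ means $Y=s(X)$.}\label{tab:prisms}
\smallskip
\begin{tabular}{|l|cc|c|c|}
\hline
prism & first orbit & second orbit & connection & further cells, with their $s$-neighbours\\
\hline\hline
I & \nm{24\ 23\ 36\ 35} & \nm{17\ 18\ 21\ 22} & \nm{23}--\nm{22} & \nm{15}--\nm{24}\quad \nm{16}--\nm{17}\quad \nm{37}--\nm{36}\quad \nm{38}--\nm{21}\\
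II & \nm{48\ 31\ 32\ 47} & \nm{34\ 33\ 26\ 25} & \nm{32}--\nm{33} & \nm{45}--\nm{34}\quad \nm{46}--\nm{47}\quad \nm{27}--\nm{26}\quad \nm{28}--\nm{31}\\
III & \nm{64\ 63\ 76\ 75} & \nm{77\ 78\ 81\ 82} & \nm{76}--\nm{77} & \nm{84}--\nm{75}\quad \nm{83}--\nm{82}\quad \nm{62}--\nm{63}\quad \nm{61}--\nm{78}\\
IV & \nm{74\ 73\ 66\ 65} & \nm{67\ 68\ 51\ 52} & \nm{66}--\nm{67} & \nm{54}--\nm{65}\quad \nm{53}--\nm{52}\quad \nm{72}--\nm{73}\quad \nm{71}--\nm{68}\\
\hline
\end{tabular}
\end{table}

\subsection{The order of the tiles}\label{sec:order}

\begin{lemma}\label{lem:order}
The 400 tiles can be arranged in a sorted layout without cycles. Its first tile is \nm{11} and its last tile is \nm{88}.
\end{lemma}
\begin{proof}
We start from the layout that consists of $T$ alone, and proceed in five stages.

(i) \emph{Refine $T$, and then refine all eight cells of depth 1.}
The path $P$ now consists of the cells $ij$ with $i,j\notin\{\nm4,\nm5\}$. The cells $ij$ with $i\in\{\nm4,\nm5\}$ and $j\notin\{\nm4,\nm5\}$ form a cycle $R_0$. The other components are the eight remainders $R_i=\{i\nm4,i\nm5\}$. We apply B$(\nm2,\nm3)$, which joins $R_2$ and $R_3$ into a cycle $R_{23}$.

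(ii) \emph{Refine the 48 cells of the prisms.}
We keep the names $P$, $R_0$, $R_1$, $R_{23}$, $R_4,\dots,R_8$ for the nine existing components. In each prism, twelve new remainders appear.

(iii) \emph{Join the twelve new remainders within each prism.}
We apply a splice of type A to each of the two orbits. This leaves six cycles: one for each orbit, and one for each of the four further cells. Splices of type A do not affect the steps $Z\nm5\to Z\nm4$, so we can now apply B$(X,Y)$ to each of the five pairs $X$--$Y$ in the prism's row of Table~\ref{tab:prisms}. The first of these joins the cycles of the two orbits, and each of the others adds the remainder of one further cell. We call the resulting cycles $L_{\mathrm{I}},\dots,L_{\mathrm{IV}}$. They contain the step $Z\nm4\to p(Z)\nm5$ for each cell $Z$ in one of the orbits. The layout now consists of $P$ and twelve cycles.

(iv) \emph{Apply one splice of type D in each prism}, using the first two cells of its first orbit:
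\begin{center}
\begin{tabular}{|l|ccc|}
\hline
splice & $Y\nm2\to Y\nm3$ lies in & $X\nm6\to X\nm7$ lies in & $Y\nm4\to X\nm5$ lies in\\
\hline\hline
D$(\nm{24},\nm{23})$ & $P$ & $R_{23}$ & $L_{\mathrm{I}}$\\
D$(\nm{48},\nm{31})$ & $P$ & $R_0$ & $L_{\mathrm{II}}$\\
D$(\nm{64},\nm{63})$ & $P$ & $R_6$ & $L_{\mathrm{III}}$\\
D$(\nm{74},\nm{73})$ & $P$ & $R_7$ & $L_{\mathrm{IV}}$\\
\hline
\end{tabular}
\end{center}
The twelve old steps are distinct, and each splice inserts two more cycles into the path. Only the cycles $R_1$, $R_4$, $R_5$ and $R_8$ remain.

(v) \emph{Apply the splices} C$(\nm{15},\nm{24})$, C$(\nm{45},\nm{34})$, C$(\nm{54},\nm{65})$ \emph{and} C$(\nm{84},\nm{75})$.
None of the steps $Z\nm3\to Z\nm6$ created in stage (ii) has been changed so far. For $Z=\nm{15},\nm{45},\nm{54},\nm{84}$, this step lies in $R_1$, $R_4$, $R_5$ and $R_8$, respectively. For $Z=\nm{24},\nm{34},\nm{65},\nm{75}$, it was in $R_{23}$, $R_6$ or $R_7$, so it now lies on the path. Hence each splice inserts one of the remaining cycles into the path.

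No cycles are left. We have only refined and spliced, so the layout is sorted, and the ends of the path are still \nm{11} and \nm{88}.
\end{proof}

\subsection{The transformations within the tiles}\label{sec:transformations}

For a curve $\tau$ from $v_0$ to $v_1$ in $T$, define $\tau^*(t)=\mu(\tau(1-t))$. This is again a curve from $v_0$ to $v_1$. We call a cell of depth $k$ \emph{even} or \emph{odd} according to the parity of $2^k$ times the sum of the coordinates of its entrance. The entrance and the exit of a cell are one grid edge apart, so neighbouring cells of the same depth have opposite parities.

We now define our curve $\tau$. It visits the 400 tiles in the order of Lemma~\ref{lem:order}, and within a tile $X$, with its interval rescaled to $[0,1]$, it is given by
\begin{equation}\label{eq:curve}
\tau_X=\gamma_X\circ\tau\quad\text{if $X$ is even,}\qquad\qquad
\tau_X=\gamma_X\circ\tau^*\quad\text{if $X$ is odd.}
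\end{equation}
In both cases $\tau_X$ leads from the entrance to the exit of $X$. Consecutive tiles are linked, so the gates match, and by Section~\ref{sec:definitions} this defines a self-similar curve from $v_0$ to $v_1$. Since $\mu$ and the maps $\gamma_X$ take cells to cells, the tiles of all levels are cells.

\section{Properties of the curve}\label{sec:verification}

\subsection{Face-continuity}

\begin{lemma}\label{lem:isfacecontinuous}
The curve $\tau$ is face-continuous.
\end{lemma}
\begin{proof}
We show by induction on the level that any two consecutive tiles share a triangle that has their common gate as a vertex. On level 1 this holds by Lemma~\ref{lem:order}. By self-similarity, it then holds for any two consecutive tiles with the same parent. It remains to consider the last subtile of a tile $X$ and the first subtile of the next tile $Y$. By (F1), the tiles \nm{11} and \nm{88} are obtained by shrinking $T$ towards its gates. Hence the two subtiles are obtained by shrinking $X$ and $Y$ towards their common gate, and they inherit the claim from $X$ and $Y$. Now apply Lemma~\ref{lem:facecontinuity}.
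\end{proof}

\subsection{Harmony with the two-dimensional curve}

A generic point on the base of $T$ lies in the relative interiors of the bases of a nested sequence of cells, one of each depth. Their names are the prefixes of an infinite string over $\{\nm1,\nm2,\nm7,\nm8\}$, which we call the \emph{address} of the point.

\begin{lemma}\label{lem:harmony}
Each of $\tau$ and $\tau^*$ visits its generic points on the base of $T$ in lexicographical order of their addresses, that is, in the order of the Sierpi\'nski curve.
\end{lemma}
\begin{proof}
We prove by induction on $\ell$ that each of the two curves visits those of its level-$\ell$ tiles that have base names in lexicographical order. If this holds for $\tau$, then it holds for $\tau^*$: by (F4), the reflection $\mu$ reverses the lexicographical order, and reversing the direction of the curve restores it.

For $\ell=1$, the claim for $\tau$ holds because the layout is sorted. A tile of level $\ell+1$ with a base name has the form $X\omega$, where $X$ is a first-level tile with a base name, and $\omega$ is the base name of a level-$\ell$ tile of $\tau$ or $\tau^*$, depending on the parity of $X$. The tiles $X$ are visited in lexicographical order, and by induction, so are the tiles $X\omega$ within each of them. This proves the claim. The lemma follows, since any two distinct generic points eventually lie in different tiles.
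\end{proof}

\subsection{Palindromy}

\begin{lemma}\label{lem:palindromy}
The curve $\tau$ is palindromic.
\end{lemma}
\begin{proof}
Let $X$ and $Y$ be adjacent tiles, and let $Z$ be the smallest tile that contains both. We may replace $X$ and $Y$ by the children of $Z$ that contain them, as this does not change $t_X(q)$ or $t_Y(q)$ for generic points $q\in X\cap Y$. Within $Z$, the curve is a copy of $\tau$, possibly reversed, and the condition to be proven is invariant under similarities and reversal. So we may assume that $X$ and $Y$ are first-level tiles. We distinguish two cases.

(i) \emph{The tiles have the same size.}
Then they are neighbouring cells of the same depth, and they have opposite parities, say $X$ is even and $Y$ is odd. Let $\rho$ be the reflection in their common facet. Both $\gamma_Y$ and $\rho\circ\gamma_X\circ\mu$ are orientation-preserving similarities from $T$ onto $Y$. As $\mu$ is the only non-trivial symmetry of $T$, they are equal. From~\eqref{eq:curve} we now get
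\[
\tau_Y(t)=\gamma_Y(\mu(\tau(1-t)))=\rho(\tau_X(1-t)).
\]
Since $\rho$ fixes each point of $X\cap Y$, the two tiles visit these points in opposite orders.

(ii) \emph{One tile, say $X$, is large, and the other is small.}
Then they lie in different cubes of depth 2. Hence $X\cap Y$ is parallel to a coordinate plane, and it lies in the bases of both tiles. It follows that $Y=b(X)\overline{i}$ for some $i\in\{\nm1,\nm2,\nm7,\nm8\}$. Let $q$ be a generic point of $X\cap Y$. By~\eqref{eq:mirror}, the address of $\gamma_X^{-1}(q)$ has the form $i\omega$, and the address of $\gamma_Y^{-1}(q)$ is then $\overline\omega$. By Lemma~\ref{lem:harmony}, whatever the parities of the tiles, $X$ visits these points in lexicographical order of $\omega$, while $Y$ visits them in lexicographical order of $\overline\omega$. These orders are opposite.
\end{proof}

Lemmas \ref{lem:isfacecontinuous}, \ref{lem:harmony} and~\ref{lem:palindromy} complete the proof of Theorem~\ref{thm:main}.

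\subsection{Consequences for meshes}

A \emph{mesh} is a dissection of $T$ into finitely many tiles, of arbitrary levels, ordered along $\tau$. A \emph{contact} is a pair $(A,B)$ of adjacent mesh elements with $A<B$. Two contacts $(A,B)$ and $(A',B')$ \emph{cross} if $A<A'<B<B'$. A set of contacts without crossings can be served by a single stack: each element first pops the data addressed to it, and then pushes the data for its later neighbours, starting with the latest.

\begin{corollary}\label{cor:stacks}
There is a constant $N$ such that the contacts of any mesh can be divided into $N$ sets without crossings.
\end{corollary}
\begin{proof}
A \emph{seam} of a tile $Z$ is a pair of adjacent children of $Z$. Each tile has the same number $m$ of seams. Each contact $(A,B)$ belongs to exactly one seam $\{X,Y\}$, in the sense that $A\subseteq X$ and $B\subseteq Y$. Two contacts of the same seam do not cross, since, by palindromy, $A<A'$ implies $B\geq B'$.

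We say a seam $\{X,Y\}$ \emph{borders} a tile $Z\subseteq X$ if $Z$ is adjacent to $Y$. In that case, $Z\cap Y$ lies in a facet $F$ of $Z$, and $X$ is the largest tile that contains $Z$ and has $F$ on its boundary. So $F$ determines $X$. Across any one facet, $X$ is adjacent to at most four of its siblings. Hence at most 16 seams border $Z$. We can therefore colour all seams with $N=m+16$ colours, level by level, such that the seams of each tile $Z$ differ in colour from each other and from the seams that border $Z$.

Now suppose two contacts cross, and let their seams belong to the tiles $Z$ and $Z'$. The intervals of $Z$ and $Z'$ overlap, so we may assume $Z\subseteq Z'$. If $Z=Z'$, we have two different seams of the same tile. Otherwise, one element of the contact of $Z'$ lies between two elements of $Z$, and thus in $Z$, so the seam of that contact borders $Z$. In both cases the colours differ.
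\end{proof}

Face-continuity and palindromy are preserved by affine maps. Up to translation and scaling, each cell is the image of $T$ under one of the 24 rotations of the cube. Thus we also get:

\begin{corollary}
Every tetrahedron is filled by a face-continuous, palindromic, affine image of $\tau$. Its tiles, on all levels together, fall into at most 24 similarity classes.
\end{corollary}

\section{Curves with tiles of one size}\label{sec:onesize}

Could we have used a reptiling instead? The tetrahedra that are known to have reptilings are the Hill tetrahedra~\cite{Hill} and two tetrahedra of Sommerville, which were recognized as reptiles by Liu and Joe~\cite{LiuJoe}; see Haverkort~\cite{acute} for this list. One of the latter two is $T$. The other, which we call $S$, is the union of $T$ and $n(T)$.

\begin{theorem}\label{thm:negative}
No self-similar face-continuous curve is based on a reptiling of a Hill tetrahedron or of $S$. No self-similar face-continuous curve is based on a reptiling of $T$ such that, on each level, the tiles meet face-to-face.
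\end{theorem}

We first locate the gates of such a curve, and then treat the different tetrahedra one by one.

\subsection{Locating the gates}

Let $U$ be one of the tetrahedra of the theorem, and suppose that a self-similar face-continuous curve is based on a reptiling of $U$. We measure the solid angle at a vertex by the sum of its three dihedral angles minus $180\dg$. In this unit, the solid angle at an interior point of an edge is twice the dihedral angle. We call a facet of $U$ \emph{small} if its area is less than twice the area of the smallest facet. In each of our tetrahedra, vertices with equal solid angles have opposite facets of equal area, as the data given below will show.

\begin{lemma}\label{lem:corner}
Let $v$ be a vertex of $U$ whose opposite facet is small, and suppose that on each level, only one tile contains $v$. Then $v$ is a gate of $U$. Moreover, on each level $\ell\geq1$, the facet $F$ opposite $v$ in this tile is the entire intersection of $U$ with a plane, and $F$ is also a facet of another tile.
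\end{lemma}
\begin{proof}
The tile $X$ that contains $v$ coincides with $U$ near $v$. So its three facets at $v$ lie on the boundary of $U$, and its fourth facet $F$ is a complete cross-section of $U$. Any tile adjacent to $X$ has a facet in the plane of $F$, and thus within $F$, and these facets dissect $F$. Since $X$ and $U$ have the same solid angle at $v$, the facet $F$ is small. All tiles of a level are congruent, so there is room in $F$ for only one facet. Thus $X$ is adjacent to only one tile, and by Lemma~\ref{lem:facecontinuity} it is the first or the last tile. This holds on each level, so $v$ is a gate.
\end{proof}

Note that a vertex with the smallest solid angle of $U$ always lies in only one tile per level.

\begin{lemma}\label{lem:parity}
If the two gates of $U$ are distinct, then on each level, each other point of $U$ is a gate of an even number of tiles.
\end{lemma}
\begin{proof}
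No tile has both of its gates at the point, and each tile that is left there is followed by a tile that is entered there, and vice versa.
\end{proof}

Below, we work on a level that is so deep that no tile contains two vertices of $U$. When Lemma~\ref{lem:corner} applies to the entrance gate of $U$, we write $X_1$ and $X_2$ for the first two tiles, and $F$ for their common facet. Each side of $F$ runs across a facet of $U$, from one edge to another. Hence the dihedral angles of the tiles along it add up to $180\dg$, and no tile edge along it can extend beyond its end points.

\subsection{Hill tetrahedra}

A Hill tetrahedron has vertices $h_0=0$, $h_1=a_1$, $h_2=a_1+a_2$ and $h_3=a_1+a_2+a_3$, where $a_1,a_2,a_3$ are unit vectors whose pairwise inner products all equal some $c\in(-\frac12,1)$. It has a symmetry that maps each $h_i$ to $h_{3-i}$. Let $2\alpha$ be the dihedral angle at the edges $a_i$ of the parallelepiped spanned by these vectors. We have $\cos2\alpha=c/(1+c)$, so $30\dg<\alpha<90\dg$. Two facets of the tetrahedron lie on the boundary of the parallelepiped, and the other two lie in its planes of symmetry. This gives the following data.
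\begin{center}
\begin{tabular}{|l|cccc|}
\hline
edge & $h_0h_1$, $h_2h_3$ & $h_1h_2$ & $h_0h_2$, $h_1h_3$ & $h_0h_3$\\
\hline\hline
length & $1$ & $1$ & $\sqrt{2+2c}$ & $\sqrt{3+6c}$\\
dihedral angle & $\alpha$ & $180\dg-2\alpha$ & $90\dg$ & $60\dg$\\
\hline
\end{tabular}
\end{center}
The solid angle is $\alpha-30\dg$ at $h_0$ and $h_3$, and $90\dg-\alpha$ at $h_1$ and $h_2$. By projecting onto the plane $h_0h_1h_2$, we find that the facets opposite $h_1$ and $h_2$ have $2\cos\alpha$ times the area of those opposite $h_0$ and $h_3$. So the former are always small, and the latter are small if $\alpha\leq60\dg$. We distinguish three cases.

(i) \emph{The case $\alpha=60\dg$.}
Lemma~\ref{lem:corner} applies to all four vertices, but there are only two gates.

(ii) \emph{The case $\alpha<60\dg$.}
By Lemma~\ref{lem:corner}, the gates are $h_0$ and $h_3$. Since $h_1$ is not a gate, the same lemma shows that on some level, $m\geq2$ tiles meet in $h_1$. Each of them has a smaller solid angle there than $U$, so each has a gate there. By Lemma~\ref{lem:parity}, $m$ is even. From $90\dg-\alpha=m(\alpha-30\dg)$ we get $\alpha=30\dg+60\dg/(m+1)$.

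If $m=2$, then $\alpha=50\dg$. The dihedral angle of $80\dg$ at $h_1h_2$ would have to be a sum of dihedral angles that occur at a gate, that is, $50\dg$, $60\dg$ and $90\dg$. This is impossible.

If $m\geq4$, then $\alpha\leq42\dg$. By its area, $F$ is a facet opposite a gate in $X_2$ as well as in $X_1$. Such a facet contains exactly one gate, and here this must be the gate between $X_1$ and $X_2$. So in both tiles, the side of $F$ opposite this gate corresponds to $h_1h_2$. Along this side, the dihedral angles add up to at least $2(180\dg-2\alpha)>180\dg$, which is impossible.

(iii) \emph{The case $\alpha>60\dg$.}
By Lemma~\ref{lem:corner}, the gates are $h_1$ and $h_2$. We have $c<-\frac13$, so $\sqrt{3+6c}<1<\sqrt{2+2c}$. Label the vertices of $X_1$ as $q_0,\dots,q_3$, in correspondence with $h_0,\dots,h_3$, such that $q_1$ is its entrance gate. Then $F=q_0q_2q_3$, and $q_3$ is an interior point of an edge of $U$ with dihedral angle $90\dg$. Each tile that contains $q_3$ has it as a vertex: otherwise the tile would have an edge through $q_3$ along the edge of $U$, and it would overlap $X_1$. Suppose $q_3$ is a gate of $j$ tiles and another vertex of $i$ tiles. Then
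\begin{equation}\label{eq:solid}
i(\alpha-30\dg)+j(90\dg-\alpha)=180\dg.
\end{equation}

Only the shortest edge of a tile fits along $q_0q_3$. Its dihedral angle is $60\dg$, so three tiles have this edge there, and $i\geq3$.

By its area, $F$ is a facet opposite a gate in $X_2$ too. In such a facet, the side of length 1 has dihedral angle $\alpha$. Along $q_2q_3$, the tiles $X_1$ and $X_2$ therefore leave a gap of $180\dg-2\alpha$. This is the smallest dihedral angle, and it occurs only at the edge between the gates, which is as long as $q_2q_3$. So some tile has its gates at $q_2$ and $q_3$. By Lemma~\ref{lem:parity}, $j$ is even, and thus $j\geq2$.

If $i=3$, then~\eqref{eq:solid} gives $j=3$, which is odd. If $i\geq4$, then the left-hand side of~\eqref{eq:solid} is at least $2\alpha+60\dg>180\dg$. So this case is impossible too.

\subsection{The two Sommerville tetrahedra}

\paragraph{The tetrahedron $S$.}
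Its vertices are $w_0=(0,0,0)$, $w_1=(1,0,0)$, $w_2=(1,1,0)$ and $w_3=(\frac12,\frac12,\frac12)$, with solid angles $15\dg$, $30\dg$, $15\dg$ and $60\dg$. One facet has area $1/2$ and the others have area $\sqrt2/4$, so all are small. By Lemma~\ref{lem:corner}, the gates are $w_0$ and $w_2$. The facets opposite the gates have side lengths $1,\sqrt3/2,\sqrt3/2$, and no other facet has this shape. As in case (ii) above, it follows that one side of $F$ corresponds to $w_1w_3$ in both $X_1$ and $X_2$. The dihedral angle at $w_1w_3$ is $120\dg$, so the angles along this side add up to more than $180\dg$, which is impossible.

\paragraph{The tetrahedron $T$.}
The solid angles at $v_0,\dots,v_3$ are $15\dg$, $15\dg$, $90\dg$ and $30\dg$, and the opposite facets have areas $\sqrt2/8$, $\sqrt2/8$, $\sqrt2/4$ and $1/4$. By Lemma~\ref{lem:corner}, the gates are $v_0$ and $v_1$, and we may assume that the curve starts at $v_0$. The three dihedral angles at $v_0$ are distinct, so $X_1$ is obtained by shrinking $U$ towards $v_0$. We scale $U$ such that $X_1$ becomes the cell \nm1 of Table~\ref{tab:cells}.

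Each congruence between facets of $T$, including each symmetry of a single facet, is induced by the identity or by $\mu$. Hence tiles that meet face-to-face are mirror images in their common facet, and so all tiles are cells of depth 1. Among them are \nm1, \nm2, \nm3 and \nm4. On a sufficiently deep level, none of these is the last tile.

The planes $z=0$, $y=z$ and $x=y$ bound $U$. Within $U$, the cell \nm1 is therefore adjacent only to \nm2, the cell \nm2 only to \nm1 and \nm3, and the cell \nm4 only to \nm3 and \nm5. So the curve starts with \nm1, \nm2, \nm3. The cell \nm4 must be consecutive with both of its neighbours, so it comes next. In the coordinates of Table~\ref{tab:cells}, the curve leaves \nm1 at $(2,0,0)$, it leaves \nm2 at $(2,2,0)$, and it leaves \nm3 at $(2,0,0)$. But this point does not lie in \nm4. This completes the proof of Theorem~\ref{thm:negative}.\qed

\medskip
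Note how the curve of Theorem~\ref{thm:main} escapes from this last argument. It starts with \nm{11}, \nm{12}, \nm{13}, and then it has to leave \nm{14} behind. Later it enters \nm{14} from the small tile \nm{158}, and leaves it, through the same facet, for the small tile \nm{151}.

\section{Evaluation and outlook}\label{sec:outlook}

If we understand a Sierpi\'nski curve to be a self-similar, face-continuous, palindromic curve on a simplex, then the answer to the title question is yes. The price is that the tiles have two sizes, so that our meshes have hanging vertices. Theorem~\ref{thm:negative} shows that with the known reptile tetrahedra, face-to-face meshes of congruent tiles are not an option.

That theorem leaves two gaps. It does not cover reptilings of $T$ that fail to be face-to-face, and it says nothing about reptile tetrahedra outside the known list, should there be any. Nor have we tried to minimize the number of tiles in the gentiling or the number of stacks in Corollary~\ref{cor:stacks}. Both would matter for an implementation. How small can they be?

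Finally, what happens in four or more dimensions? The cells of Section~\ref{sec:naming} can be defined in any cubic grid, but our choice of which cells to refine is specific to three dimensions. Does every dimension have a simplex with a self-similar, face-continuous curve? If so, can that curve be palindromic as well?

\appendix

\section{Full list of tiles}\label{apx:order}

Below is the path that results from the proof of Lemma~\ref{lem:order}, to be read line by line. Names with two digits denote large tiles, and names with three digits denote small tiles. We write $[X]$ for the six small tiles $X\nm1,X\nm2,X\nm3,X\nm6,X\nm7,X\nm8$.

The list allows a check of Lemma~\ref{lem:order} that does not involve splices. For each step $X\to Y$, append an \nm8 to $X$ or a \nm1 to $Y$ if this is needed to make the names equally long. Table~\ref{tab:cells} then shows that $Y$ is one of $n(X)$, $s(X)$ and $b(X)$.

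\begin{verbatim}
11 12 13 [16] [17] [18] [21] [22] 231 232 247 248 [25]
341 342 343 456 457 458 44 451 452 453 346 347 348 [35]
241 242 243 156 157 158 14 151 152 153 246
245 154 155 244 355 354 365 374 375 364 235 224
215 384 385 214 185 184 175 164 165 174 225 234
233 236 237 238 [26] [27] [28] 311 312 487 488
[51] [52] [53] 56 57 58 41 42 43 [46] [47] 481 482 483 486
485 484 475 464 465 474 325 334 345 454 455 344
255 254 265 274 275 264 335 324 315 284 285 314
313 316 317 318 [32] [33] [36] [37] [38] [61] [62] 631 632 647 648
651 652 653 546 547 548 55 541 542 543 656 657 658 641 642 643 646
645 644 755 844 845 754 765 774 825 834 835 824
815 814 785 614 615 784 775 764 635 624 625 634
633 636 637 638 [66] [67] [68] [71] [72] 731 732 747 748
751 752 753 846 847 848 85 841 842 843 756 757 758 741 742 743 746
745 744 655 544 545 654 665 674 525 534 535 524
515 514 685 714 715 684 675 664 735 724 725 734
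733 736 737 738 [76] [77] [78] [81] [82] [83] 86 87 88
\end{verbatim}

\end{document}
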